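\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{thmtools}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem[name=Theorem,refname={Theorem,Theorems},Refname={Theorem,Theorems},numberwithin=section]{theorem}
\declaretheorem[name=Proposition,refname={Proposition,Propositions},Refname={Proposition,Propositions},sibling=theorem]{proposition}
\declaretheorem[name=Lemma,refname={Lemma,Lemmas},Refname={Lemma,Lemmas},sibling=theorem]{lemma}
\declaretheorem[name=Corollary,refname={Corollary,Corollaries},Refname={Corollary,Corollaries},sibling=theorem]{corollary}
\declaretheorem[name=Question,refname={Question,Questions},Refname={Question,Questions},sibling=theorem]{question}
\declaretheorem[style=definition,name=Definition,refname={Definition,Definitions},Refname={Definition,Definitions},sibling=theorem]{definition}
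\declaretheorem[style=definition,name=Notation,refname={Notation,Notations},Refname={Notation,Notations},sibling=theorem]{notation}
\declaretheorem[style=definition,name=Example,refname={Example,Examples},Refname={Example,Examples},sibling=theorem]{example}
\declaretheorem[style=definition,name=Remark,refname={Remark,Remarks},Refname={Remark,Remarks},sibling=theorem]{remark}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\title[The embedding problem for tropical matrices]{The embedding problem for tropical matrices and Bellman operators on scattered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bellman operator, tropical matrix, max-plus algebra, embedding problem, one-parameter semigroup, infinite divisibility, scattered compact space}

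\subjclass[2020]{15A80, 47H20, 49L20, 54G12}


\begin{document}

\begin{abstract}
  A Bellman operator is \emph{embeddable} if it is the time-one map of a one-parameter semigroup of Bellman operators.
  On a finite state space these operators are the tropical matrices, and recognising the embeddable ones is the tropical form of the embedding problem for Markov chains.

  We determine the form of all Bellman semigroups on a scattered compact space, in particular on a finite or countable one.
  It follows that a continuous kernel on such a space is embeddable if and only if it satisfies one explicit identity.
  Our main result is that an $n\times n$ tropical matrix is embeddable if and only if it has roots of all orders, and that this can be decided in $O(n^3)$ operations.
  The description of semigroups fails on every non-scattered compact space, and the characterisation by roots fails on every infinite one.
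  For non-scattered spaces the embedding problem is left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The question of which evolutions in discrete time are restrictions of evolutions in continuous time has a long history.
For finite Markov chains it was raised by Elfving \cite{Elf37}.
Kingman \cite{Kin62} proved that a non-singular stochastic matrix lies on a continuous Markov semigroup if and only if it has stochastic roots of all orders.
This does not give an efficient test, and Cubitt, Eisert and Wolf \cite{CEW12} showed that the corresponding decision problem is NP-hard.

In deterministic optimisation, the role of a transition matrix is played by the cost $c(x,y)$ of moving from a state $x$ to a state $y$ in one unit of time.
Dynamic programming is then the iteration of the \emph{Bellman operator}
\[
  (B_cf)(x)=\min_{y}\big(c(x,y)+f(y)\big),
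\]
which is linear over the tropical semiring (see \cite{BCOQ92,KM97}).
A stationary problem in continuous time gives instead a one-parameter semigroup of such operators, as studied in \cite{Yak89,KM97,KPS17}.
The \emph{embedding problem} asks which Bellman operators lie on such a semigroup.

Yakovenko \cite{Yak26} recounts that this problem was left unfinished some forty years ago, and returns to it by exhibiting obstructions.
For a finite state space he obtains a necessary condition, a tropical counterpart of the fact that the square of a real matrix has non-negative determinant \cite[Theorem~5.10 and Corollary~5.11]{Yak26}.
Roots of tropical matrices were studied by Jones \cite{Jon21}, who treats $2\times2$ matrices and special classes of larger ones.
To our knowledge, no necessary and sufficient condition for embeddability was available even for three states.
The determinant condition holds for every square, and we will see that having roots of all orders up to a given bound is never enough (\cref{e:no-finite-list}).

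In this paper we solve the embedding problem for all tropical matrices, and for all real-valued continuous costs on scattered compact spaces.
For a real-valued cost $c$, the answer reads as follows.
Put
\[
  d_c(x,y)=\max_{w}\,\max\{c(w,y)-c(w,x),\;c(x,w)-c(y,w)\}.
\]
Then $c$ is embeddable if and only if, for all states $x$ and $y$,
\begin{equation}\label{eq:criterion}
  c(x,y)=\min_{z}\big(d_c(x,z)+c(z,z)+d_c(z,y)\big).
\end{equation}
In this case, replacing $c(z,z)$ by $t\,c(z,z)$ on the right-hand side gives the least semigroup through $c$.
For matrices we also prove the analogue of Kingman's theorem, with no assumption of non-singularity.
On a non-scattered space, such as an interval, \eqref{eq:criterion} is still sufficient but is no longer necessary, and we do not give a characterisation there.

The proofs draw on several known techniques.
The function $d_c$ is obtained by residuation, a basic tool of tropical algebra \cite{BCOQ92}.
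We refine an optimal chain of states until it is forced to return to the same place.
This device is used by Abbadini and Hofmann \cite[Section~5]{AH25} to show that a non-negative, lower semicontinuous, idempotent cost on a compact Hausdorff space factors through the zeros of its diagonal.
We then delete the resulting loops.
In discrete time, deleting cycles while controlling the length of a walk modulo an integer is familiar from transience bounds \cite{HA99}, and our \cref{l:walks} is related to the expansions of high matrix powers in \cite{Nac97,SS12}.
Those expansions concern the powers of a fixed matrix, whereas here the power is fixed and its roots vary.

After fixing the terminology in \Cref{sec:kernels}, we prove that
\begin{itemize}
  \item the identity \eqref{eq:criterion} characterises the time-one maps of a simple class of semigroups, which we call turnpike families (\Cref{sec:turnpike}),
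  \item on a scattered space, every Bellman semigroup is a turnpike family (\Cref{sec:scattered}),
  \item a matrix with roots of all orders satisfies \eqref{eq:criterion} (\Cref{sec:matrices}), and
  \item the last two statements extend to no other compact spaces (\Cref{sec:sharpness}).
\end{itemize}

\section{Kernels and Bellman semigroups}
\label{sec:kernels}

Throughout, $X$ is a non-empty compact Hausdorff space.
We minimise costs; a change of sign turns each statement into one about the max-plus semiring, which is the convention of \cite{Jon21,Yak26}.

\begin{definition}[Kernel]
  A \emph{kernel} on $X$ is a lower semicontinuous function $c\colon X\times X\to\R\cup\{\infty\}$.
  The \emph{product} of two kernels is given by
  \[
    (ab)(x,y)\coloneqq\inf_{z\in X}\big(a(x,z)+b(z,y)\big).
  \]
  A kernel on a finite set is called a \emph{tropical matrix}.
  We call a kernel \emph{tame} if it is a tropical matrix or is real-valued and continuous.
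\end{definition}

A lower semicontinuous function on a non-empty compact space attains its infimum, and minimising over a compact variable preserves lower semicontinuity in the other variables.
Hence the infimum above is a minimum, and $ab$ is a kernel.
The product is associative, and its unit is the kernel equal to $0$ on the diagonal and to $\infty$ elsewhere.
Powers $c^N$ always refer to this product.
The operator $B_c$, acting on lower semicontinuous functions $X\to\R\cup\{\infty\}$, determines $c$, and $B_aB_b=B_{ab}$.
We may therefore work with kernels only.

\begin{definition}[Bellman semigroup]\label{d:semigroup}
  A \emph{Bellman semigroup} on $X$ is a family of kernels $(c_t)_{t>0}$ such that $c_sc_t=c_{s+t}$ for all $s,t>0$ and the function $(t,x,y)\mapsto c_t(x,y)$ is lower semicontinuous on $(0,\infty)\times X\times X$.

  A kernel $c$ is \emph{embeddable} if $c=c_1$ for some Bellman semigroup.
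  It is \emph{infinitely divisible} if, for every integer $N\geq1$, it has a \emph{root of order $N$}, that is, a kernel $b$ with $b^N=c$.
\end{definition}

We write $c_0$ for the unit kernel.
Every embeddable kernel is infinitely divisible, because $c_1=(c_{1/N})^N$.

\begin{remark}
  We assume nothing about the behaviour of $c_t$ as $t\to0$.
  The semigroups that we construct are jointly continuous, and they are real-valued when $c$ is.
  Our criteria would thus be the same if these properties were required in \cref{d:semigroup}.
  For matrices they would also be the same with no regularity in $t$ at all, by \cref{t:main}.
\end{remark}

Recall that $X$ is \emph{scattered} if each of its non-empty subspaces has an isolated point.
By Baire's theorem, every countable compact Hausdorff space is scattered.
Conversely, scattered compact metric spaces are countable.

\section{Signed metrics and turnpike families}
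\label{sec:turnpike}

We begin with a source of semigroups, and show how to recognise their time-one maps.

\begin{notation}
  We add elements of $[-\infty,\infty]$ with the convention that $\infty+(-\infty)=\infty$.
  This addition is commutative, associative and monotone, and it distributes over infima.
  In particular, the formula for the product makes sense for all functions $X\times X\to[-\infty,\infty]$.
\end{notation}

The following is the variant of the metrics of Lawvere \cite{Law73} in which negative values are allowed.

\begin{definition}[Signed metric]
  A \emph{signed metric} on $X$ is a function $d\colon X\times X\to[-\infty,\infty]$ with $d(x,x)\leq0$ and $d(x,z)\leq d(x,y)+d(y,z)$ for all $x,y,z\in X$.
\end{definition}

\begin{definition}[Turnpike family]
  The \emph{turnpike family} of a signed metric $d$ and a function $\lambda\colon X\to\R\cup\{\infty\}$ consists of the functions
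  \[
    [d,\lambda]_t(x,y)\coloneqq\inf_{z\in X}\big(d(x,z)+t\lambda(z)+d(z,y)\big)
    \qquad(t>0).
  \]
\end{definition}

Here $d$ is the price of an instantaneous jump, and $\lambda(z)$ is the price of staying at $z$ for one unit of time.
The formula says that one jumps to a suitable state, spends all the available time there, and then jumps to the destination.
No semicontinuity of $d$ or $\lambda$ is assumed.

\begin{lemma}\label{l:semigroup-law}
  For all $s,t>0$, we have $[d,\lambda]_s\,[d,\lambda]_t=[d,\lambda]_{s+t}$.
\end{lemma}

\begin{proof}
  The value of the product at $(x,y)$ is the infimum over $z,u,w\in X$ of
  \[
    d(x,z)+s\lambda(z)+d(z,u)+d(u,w)+t\lambda(w)+d(w,y).
  \]
  Choosing $z=u=w$ gives the inequality $\leq$.
  If $\lambda(z)\leq\lambda(w)$, the displayed sum is at least $d(x,z)+(s+t)\lambda(z)+d(z,y)$.
  Otherwise it is at least $d(x,w)+(s+t)\lambda(w)+d(w,y)$.
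  This gives the inequality $\geq$.
\end{proof}

Different pairs $(d,\lambda)$ can have the same time-one map.
Nevertheless, each kernel has a canonical candidate.

\begin{definition}[Turnpike family of a kernel]\label{d:sharp}
  Let $c$ be a kernel.
  For $x,y\in X$, let $D(x,y)$ be the set of all $\delta\in\R$ such that
  \begin{equation}\label{eq:residuation}
    c(w,y)\leq c(w,x)+\delta
    \quad\text{and}\quad
    c(x,w)\leq\delta+c(y,w)
    \qquad\text{for all }w\in X.
  \end{equation}
  With $\inf\varnothing=\infty$, we put
  \[
    d_c(x,y)\coloneqq\inf D(x,y),\qquad
    \lambda_c(z)\coloneqq c(z,z),\qquad
    c^\sharp_t\coloneqq[d_c,\lambda_c]_t,\qquad
    c^\sharp\coloneqq c^\sharp_1.
  \]
\end{definition}

Since $0\in D(x,x)$ and $D(x,y)+D(y,z)\subseteq D(x,z)$, the function $d_c$ is indeed a signed metric.
Explicitly, $d_c(x,y)$ is the supremum of the differences $c(w,y)-c(w,x)$ with $c(w,x)<\infty$ and of the differences $c(x,w)-c(y,w)$ with $c(y,w)<\infty$.
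For real-valued $c$, the equation $c^\sharp=c$ is thus \eqref{eq:criterion}.

\begin{lemma}\label{l:sharp-above}
  Every kernel $c$ satisfies $c\leq c^\sharp$.
  If $c$ is tame, then $(c^\sharp_t)_{t>0}$ is a jointly continuous Bellman semigroup.
\end{lemma}

\begin{proof}
  For $\delta\in D(x,z)$ and $\delta'\in D(z,y)$, we have
  \[
    c(x,y)\leq\delta+c(z,y)\leq\delta+c(z,z)+\delta'.
  \]
  Taking the infimum over $\delta$, $\delta'$ and $z$ gives $c\leq c^\sharp$.

  The semigroup law holds by \cref{l:semigroup-law}.
  If $c$ is real-valued and continuous, then, by compactness, so are $d_c$, $\lambda_c$ and $(t,x,y)\mapsto c^\sharp_t(x,y)$.
  Suppose now that $X$ is finite.
  As a function of $t$, each of the finitely many terms $d_c(x,z)+t\lambda_c(z)+d_c(z,y)$ is real and affine, or constantly $\infty$, or constantly $-\infty$.
  The last case is excluded by $c\leq c^\sharp$, and the claim follows.
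\end{proof}

The next lemma compares the canonical candidate with any other one.
It allows for an error, which will be needed in \Cref{sec:matrices}.

\begin{lemma}\label{l:comparison}
  Let $c$ be a kernel, let $\eps\geq0$ be real, and suppose that a turnpike family satisfies $c\leq[d,\lambda]_1\leq c+\eps$.
  Then $c^\sharp_t\leq[d,\lambda]_t+2\eps$ for all $t>0$.
\end{lemma}

\begin{proof}
  Put $k\coloneqq[d,\lambda]_1$.
  We have $\lambda_c(z)\leq k(z,z)\leq\lambda(z)$ for all $z$.
  Let $\delta$ be a real number with $\delta\geq d(x,y)$.
  Then $d(z,y)\leq d(z,x)+\delta$ for all $z$, and therefore, for all $w$,
  \[
    c(w,y)\leq k(w,y)\leq k(w,x)+\delta\leq c(w,x)+\delta+\eps.
  \]
  In the same way, $c(x,w)\leq\delta+\eps+c(y,w)$.
  Thus $\delta+\eps\in D(x,y)$.
  This shows that $d_c\leq d+\eps$, which together with $\lambda_c\leq\lambda$ gives the claim.
\end{proof}

Taking $\eps=0$ and using $c\leq c^\sharp$, we arrive at the announced characterisation.

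\begin{proposition}\label{p:recognition}
  A kernel $c$ has the form $[d,\lambda]_1$ if and only if $c^\sharp=c$.
  In this case, $(c^\sharp_t)_{t>0}$ is the least turnpike family whose time-one map is $c$.
\end{proposition}

\begin{example}\label{e:triangle}
  Let $c$ be real-valued and continuous, and suppose that
  \begin{equation}\label{eq:triangle}
    c(x,y)+c(z,z)\leq c(x,z)+c(z,y)\qquad\text{for all }x,y,z\in X.
  \end{equation}
  Then $\delta=c(x,y)-\min\{c(x,x),c(y,y)\}$ satisfies \eqref{eq:residuation}.
  Choosing $z=x$ or $z=y$ in the definition of $c^\sharp(x,y)$ gives $c^\sharp=c$, so $c$ is embeddable.

  Condition \eqref{eq:triangle} is not necessary.
  On $\{1,2,3\}$, with $d(x,y)=|x-y|$ and $\lambda=(0,1,0)$, we get the embeddable matrix
  \[
    [d,\lambda]_1=\begin{pmatrix}0&1&2\\1&1&1\\2&1&0\end{pmatrix},
  \]
  which violates \eqref{eq:triangle} for $(x,y,z)=(1,3,2)$.
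\end{example}

\section{Embeddability for kernels on scattered spaces}
\label{sec:scattered}

Our aim here is to show that a scattered space carries no Bellman semigroups other than turnpike families.
Until \cref{t:structure} we fix a Bellman semigroup $(c_t)_{t>0}$ on $X$.
We first read off the prices of jumping and of staying.

\begin{notation}\label{n:generator}
  For $x,y,z\in X$, put
  \[
    d(x,y)\coloneqq\sup_{\eps>0}\;\inf_{0\leq t\leq\eps}c_t(x,y)
    \qquad\text{and}\qquad
    \lambda(z)\coloneqq\sup_{t>0}\frac{c_t(z,z)}{t}.
  \]
\end{notation}

Since $c_0(x,x)=0$ and $c_{s+t}(x,z)\leq c_s(x,y)+c_t(y,z)$, the function $d$ is a signed metric.
The function $\lambda$ is bounded below by the minimum of $c_1$.
The first part of the next lemma is a standard property of subadditive functions (cf.\ \cite[Chapter~VII]{HP57}).

\begin{lemma}\label{l:rates}
  The following hold.
  \begin{enumerate}
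    \item\label{i:limit} For every $z\in X$, $c_h(z,z)/h\to\lambda(z)$ as $h\downarrow0$.
    \item\label{i:upper} For every $T>0$, $c_T\leq[d,\lambda]_T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \eqref{i:limit}, suppose that $\mu\in\R$ and that $c_{h_j}(z,z)\leq\mu h_j$ along a sequence $h_j\downarrow0$.
  It suffices to show that $\lambda(z)\leq\mu$.
  Given $t>0$, put $t_j\coloneqq\lceil t/h_j\rceil h_j$.
  Then $t_j\to t$, and the semigroup law gives $c_{t_j}(z,z)\leq\mu t_j$.
  By lower semicontinuity, $c_t(z,z)\leq\mu t$.

  For \eqref{i:upper}, let $\lambda(z)<\infty$, and let $\delta>d(x,z)$ and $\delta'>d(z,y)$ be real.
  There are arbitrarily small $s,s'\geq0$ with $c_s(x,z)<\delta$ and $c_{s'}(z,y)<\delta'$.
  For these,
  \[
    c_T(x,y)\leq c_s(x,z)+c_{T-s-s'}(z,z)+c_{s'}(z,y)\leq\delta+(T-s-s')\lambda(z)+\delta'.
  \]
  Hence $c_T(x,y)\leq\delta+T\lambda(z)+\delta'$, and we take the infimum over $\delta$, $\delta'$ and $z$.
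\end{proof}

To prove the opposite inequality, we follow a trajectory of minimal cost.

\begin{definition}[Optimal path]
  Let $T>0$ and $c_T(x,y)<\infty$.
  An \emph{optimal path} from $x$ to $y$ is a function $\gamma\colon[0,T]\to X$, not necessarily continuous, such that $\gamma(0)=x$, $\gamma(T)=y$ and
  \begin{equation}\label{eq:optimal}
    \sum_{i=1}^{k}c_{t_i-t_{i-1}}\big(\gamma(t_{i-1}),\gamma(t_i)\big)\leq c_T(x,y)
  \end{equation}
  for every subdivision $0=t_0<\dots<t_k=T$.
\end{definition}

By the semigroup law, \eqref{eq:optimal} is then an equality between real numbers.
Consequently, the restriction of an optimal path to a non-degenerate closed subinterval is again optimal, after a translation of time.

\begin{lemma}\label{l:countable-range}
  Let $X$ be scattered, let $T>0$ and let $c_T(x,y)<\infty$.
  Then there is an optimal path $[0,T]\to X$ from $x$ to $y$ whose range is countable.
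\end{lemma}

\begin{proof}
  For a fixed subdivision, the functions with endpoints $x$ and $y$ that satisfy \eqref{eq:optimal} form a closed subset of the compact space $X^{[0,T]}$.
  This subset is non-empty, because the infima defining products are attained, and it shrinks when the subdivision is refined.
  Hence an optimal path $\gamma_0$ exists.

  Let $F$ be the closure of the graph of $\gamma_0$ in $[0,T]\times X$.
  We claim that every function $\gamma$ with endpoints $x$ and $y$ whose graph lies in $F$ is optimal.
  Fix a subdivision.
  The tuple $(t_i,\gamma(t_i))_{0<i<k}$ is the limit of a net of tuples $(s_i,\gamma_0(s_i))_{0<i<k}$.
  Eventually $0<s_1<\dots<s_{k-1}<T$, and then \eqref{eq:optimal} holds for $\gamma_0$ and these points.
  By joint lower semicontinuity, the inequality passes to the limit.
  This proves the claim.

  For $z\in X$, put $F_z\coloneqq\{t\in[0,T]\mid(t,z)\in F\}$.
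  By the claim, it remains to show that countably many of the sets $F_z$ cover $[0,T]$.
  Let $U$ be the union of all open subsets of $[0,T]$ that are covered by countably many of them.
  By the Lindel\"of property, $U$ is itself covered by countably many of them.

  Suppose that $P\coloneqq[0,T]\setminus U$ is not empty.
  Consider the closed sets $Y\subseteq X$ with $P\subseteq\bigcup_{z\in Y}F_z$; the space $X$ is one of them.
  They are stable under intersections of chains, because the sets $\{z\in X\mid(t,z)\in F\}$ are compact.
  By Zorn's lemma, there is a minimal one, $Y$.
  It is non-empty, so it has an isolated point $z$.
  The set
  \[
    P'\coloneqq\bigcup_{w\in Y\setminus\{z\}}F_w
  \]
  is the projection of a compact set, hence closed, and it does not contain $P$, by the minimality of $Y$.
  Therefore $V\coloneqq[0,T]\setminus P'$ is open and meets $P$.
  On the other hand, $V\subseteq U\cup F_z$, so $V\subseteq U$ by the definition of $U$.
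  This is a contradiction.
\end{proof}

A path with countable range spends almost all of its time in short loops.
Deleting them turns it into a jump.

\begin{lemma}\label{l:loops}
  Let $\gamma\colon[0,T]\to X$ be an optimal path from $x$ to $y$ with countable range, and put $\lambda_\gamma\coloneqq\inf_{t\in[0,T]}\lambda(\gamma(t))$.
  Then $\lambda_\gamma$ is real, and
  \[
    d(x,y)\leq c_T(x,y)-T\lambda_\gamma.
  \]
\end{lemma}

\begin{proof}
  As $\lambda$ is bounded below, $\lambda_\gamma>-\infty$.
  Fix a real number $\mu<\lambda_\gamma$ and $\eps>0$.
  Call an interval $[u,v]\subseteq(0,T)$ a \emph{loop} if
  \[
    0<v-u<\eps,\qquad
    \gamma(u)=\gamma(v),\qquad
    c_{v-u}\big(\gamma(u),\gamma(v)\big)\geq\mu(v-u).
  \]
  A subset of $\R$ has only countably many points that are isolated from the right, and $\gamma$ has countably many non-empty fibres.
  Hence, for all but countably many $u\in(0,T)$, there are points $v>u$ arbitrarily close to $u$ with $\gamma(v)=\gamma(u)$.
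  By \cref{l:rates}\eqref{i:limit}, each such $u$ is the left endpoint of arbitrarily short loops.
  Vitali's covering theorem now gives a finite family of pairwise disjoint loops whose total length exceeds $T-\eps$.

  Take any subfamily, and let $\ell$ be its total length.
  Apply \eqref{eq:optimal} to the subdivision formed by the endpoints of its members.
  The terms belonging to these loops add up to at least $\mu\ell$.
  Each loop starts and ends at the same state, so the other terms form a chain from $x$ to $y$ of total duration $T-\ell$.
  By the semigroup law,
  \begin{equation}\label{eq:cut}
    c_{T-\ell}(x,y)\leq c_T(x,y)-\mu\ell.
  \end{equation}

  Suppose that $\lambda_\gamma=\infty$.
  With $\eps=T/3$, we can choose the subfamily so that $T/3\leq\ell\leq2T/3$.
  Since $\mu$ can be arbitrarily large, \eqref{eq:cut} shows that $t\mapsto c_t(x,y)$ is unbounded below on $[T/3,2T/3]$.
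  This contradicts lower semicontinuity, so $\lambda_\gamma$ is real.

  Finally, we apply \eqref{eq:cut} to the whole family, for which $0<T-\ell<\eps$.
  Letting $\eps\downarrow0$ gives $d(x,y)\leq c_T(x,y)-\mu T$, and we let $\mu\uparrow\lambda_\gamma$.
\end{proof}

\begin{theorem}\label{t:structure}
  Every Bellman semigroup on a scattered compact Hausdorff space is a turnpike family.
  More precisely, $c_T=[d,\lambda]_T$ for all $T>0$, with $d$ and $\lambda$ as in \cref{n:generator}.
\end{theorem}

\begin{proof}
  By \cref{l:rates}\eqref{i:upper}, we only have to show that $[d,\lambda]_T(x,y)\leq c_T(x,y)$ when $c_T(x,y)<\infty$.
  Let $\gamma$ be a path given by \cref{l:countable-range}, let $\tau\in[0,T]$, and put $z\coloneqq\gamma(\tau)$.
  Applying \cref{l:loops} to the restrictions of $\gamma$ to $[0,\tau]$ and $[\tau,T]$, we get
  \[
    d(x,z)\leq c_\tau(x,z)-\tau\lambda_\gamma
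    \quad\text{and}\quad
    d(z,y)\leq c_{T-\tau}(z,y)-(T-\tau)\lambda_\gamma.
  \]
  (If one of the two intervals is a point, the corresponding inequality says that $d(z,z)\leq0$.)
  Since $c_\tau(x,z)+c_{T-\tau}(z,y)=c_T(x,y)$, it follows that
  \[
    [d,\lambda]_T(x,y)\leq c_T(x,y)+T\big(\lambda(\gamma(\tau))-\lambda_\gamma\big).
  \]
  The infimum over $\tau$ of the last term is $0$.
\end{proof}

Together with the results of \Cref{sec:turnpike}, this settles the embedding problem for tame kernels on scattered spaces.

\begin{theorem}\label{t:criterion}
  A tame kernel $c$ on a scattered compact Hausdorff space is embeddable if and only if $c^\sharp=c$.
  In this case, $(c^\sharp_t)_{t>0}$ is the least Bellman semigroup whose time-one map is $c$.
\end{theorem}

\begin{proof}
  Sufficiency follows from \cref{l:sharp-above}.
  Necessity and minimality follow from \cref{t:structure,p:recognition}.
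\end{proof}

\section{Infinite divisibility for tropical matrices}
\label{sec:matrices}

We now prove that an infinitely divisible matrix is embeddable.
Roots of different orders need not be related to each other, and we do not try to assemble them into a semigroup.
Instead we show that one root of high order makes $c^\sharp$ close to $c$.

\begin{notation}
  In this section $X$ has $n$ elements, and $L\coloneqq\lcm(1,\dots,n)$.
  A \emph{walk} of \emph{length} $r$ is a sequence $W=(x_0,\dots,x_r)$ in $X$; it is \emph{closed} if $x_0=x_r$.
  Its \emph{weight} with respect to a matrix $b$ is $b(W)\coloneqq\sum_{i=1}^{r}b(x_{i-1},x_i)$.
  Thus $b^r(x,y)$ is the least weight of a walk of length $r$ from $x$ to $y$.
\end{notation}

\begin{lemma}\label{l:walks}
  Let $b$ be a tropical matrix for which all closed walks have non-negative weight.
  Put $a\coloneqq b^L$ and $d\coloneqq\inf_{j\geq0}a^j$, and let $m>2n$ be an integer.
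  Then $d$ is a signed metric that vanishes on the diagonal and omits the value $-\infty$, and the following hold.
  \begin{enumerate}
    \item\label{i:walk-upper} For all $x,y,z\in X$,
    \[
      a^m(x,y)\leq d(x,z)+m\,a(z,z)+d(z,y).
    \]
    \item\label{i:walk-lower} If $a^m(x,y)<\infty$, then there is $z\in X$ with
    \[
      d(x,z)+(m-2n)\,a(z,z)+d(z,y)\leq a^m(x,y).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Closed walks also have non-negative weight with respect to $a$.
  Hence the infimum defining $d(x,y)$ is attained at some $j\leq n-1$, and the assertions about $d$ follow.
  If $d(x,z)=a^i(x,z)$ and $d(z,y)=a^j(z,y)$ with $i,j\leq n-1$, then
  \[
    a^m(x,y)\leq a^i(x,z)+(m-i-j)\,a(z,z)+a^j(z,y).
  \]
  Since $a(z,z)\geq0$, this proves \eqref{i:walk-upper}.

  We turn to \eqref{i:walk-lower}; all weights are now taken with respect to $b$.
  Let $W$ be a walk of length $mL$ from $x$ to $y$ with $b(W)=a^m(x,y)$.
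  Let $\alpha$ be the least ratio of weight to length among the closed walks of length between $1$ and $n$ that start at a vertex of $W$.
  Every segment of $W$ of length $n$ contains such a closed walk, so $0\leq\alpha<\infty$.
  By repeating a closed walk that attains this ratio, we obtain a closed walk $C$ of length $L$ and weight $\alpha L$, which starts at a vertex $v$ of $W$.

  Split $W$ at an occurrence of $v$ into two walks, and shorten each of them as follows.
  If the walk has length at least $nL$, it has $L$ consecutive segments of length $n$.
  Choose in each segment a closed subwalk of positive length.
  Among any $L$ integers there is a non-empty subfamily whose sum is divisible by $L$.
  We can therefore delete a non-empty family of the chosen subwalks whose total length $\ell$ is divisible by $L$.
  This keeps the endpoints, creates no new vertices, and lowers the weight by at least $\alpha\ell$.

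  Repeating this step, we end with a walk $W_1$ from $x$ to $v$ and a walk $W_2$ from $v$ to $y$, both of length less than $nL$.
  Their lengths add up to $(k-1)L$ for some integer $k$ with $1\leq k\leq2n$, and
  \[
    b(W_1)+b(W_2)\leq a^m(x,y)-(m-k+1)\alpha L.
  \]
  The concatenation $W_1CW_2$ thus has length $kL$ and weight at most $a^m(x,y)-(m-2n)\alpha L$.
  In it, $C$ occupies $L+1$ consecutive positions, one of which is a multiple $jL$ of $L$.
  Let $z$ be the vertex in that position.
  Then
  \[
    d(x,z)+d(z,y)\leq a^j(x,z)+a^{k-j}(z,y)\leq a^m(x,y)-(m-2n)\alpha L.
  \]
  Going once around $C$ from $z$ shows that $a(z,z)\leq\alpha L$, and \eqref{i:walk-lower} follows.
\end{proof}

\begin{proposition}\label{p:one-root}
  Let $c\geq0$ be a tropical matrix, and let $\Lambda\geq0$ be a real upper bound for its finite diagonal entries.
  If $c$ has a root of order $mL$ with $m\geq4n$, then
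  \[
    c\leq c^\sharp\leq c+\frac{24n\Lambda}{m}.
  \]
\end{proposition}

\begin{proof}
  Let $b^{mL}=c$.
  If $W$ is a closed walk of length $r\geq1$ starting at $x$, then repeating it $mL$ times shows that $0\leq c^r(x,x)\leq mL\,b(W)$.
  So \cref{l:walks} applies, with $a^m=c$.
  Put
  \[
    \lambda(z)\coloneqq m\,a(z,z)\geq0
    \qquad\text{and}\qquad
    \theta\coloneqq\frac{2n}{m}\leq\frac12.
  \]
  By \cref{l:walks}\eqref{i:walk-upper}, we have $c\leq[d,\lambda]_1$.

  Suppose that $c(x,y)<\infty$.
  By \cref{l:walks}\eqref{i:walk-lower}, there is $z$ with
  \begin{equation}\label{eq:witness}
    d(x,z)+(1-\theta)\lambda(z)+d(z,y)\leq c(x,y).
  \end{equation}
  All three terms on the left are real.
  We claim that $\lambda(z)\leq4\Lambda$.
  Since $c(z,z)\leq\lambda(z)<\infty$, a second application of \cref{l:walks}\eqref{i:walk-lower} gives $w$ with
  \[
    d(z,w)+(1-\theta)\lambda(w)+d(w,z)\leq c(z,z)\leq\Lambda.
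  \]
  Both $d(z,w)+d(w,z)$ and $\lambda(w)$ are non-negative, so $d(z,w)+\lambda(w)+d(w,z)\leq2\Lambda$.
  Therefore
  \[
    c(x,y)\leq d(x,w)+\lambda(w)+d(w,y)\leq d(x,z)+2\Lambda+d(z,y).
  \]
  Comparing this with \eqref{eq:witness} gives $(1-\theta)\lambda(z)\leq2\Lambda$, which proves the claim.

  Put $\eps\coloneqq4\theta\Lambda=8n\Lambda/m$.
  By \eqref{eq:witness} and the claim, $c\leq[d,\lambda]_1\leq c+\eps$.
  Now \cref{l:sharp-above,l:comparison} give $c\leq c^\sharp\leq c+3\eps$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:main}
  For an $n\times n$ matrix $c$ with entries in $\R\cup\{\infty\}$, the following are equivalent.
  \begin{tfae}
    \item\label{i:emb} The matrix $c$ is embeddable.
    \item\label{i:div} The matrix $c$ is infinitely divisible.
    \item\label{i:some} The matrix $c$ has a root of order $m\cdot\lcm(1,\dots,n)$ for infinitely many $m$.
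    \item\label{i:sharp} We have $c^\sharp=c$.
  \end{tfae}
  These conditions can be decided with $O(n^3)$ additions, subtractions and comparisons.
\end{theorem}

\begin{proof}
  Clearly \ref{i:emb} implies \ref{i:div}, and \ref{i:div} implies \ref{i:some}.
  By \cref{l:sharp-above}, \ref{i:sharp} implies \ref{i:emb}.

  Assume \ref{i:some}.
  For $\kappa\in\R$, we have $(c+\kappa)^\sharp=c^\sharp+\kappa$, and $b^N=c$ implies $(b+\kappa/N)^N=c+\kappa$.
  So we may suppose that $c\geq0$.
  Letting $m\to\infty$ in \cref{p:one-root} gives \ref{i:sharp}.

  Finally, each of the $n^2$ entries of $d_c$ is the maximum of at most $2n$ differences, and each entry of $c^\sharp$ is then the minimum of $n$ sums of three terms.
\end{proof}

For integer matrices, a single root is enough.

\begin{corollary}
  Let $\Lambda\geq1$ be an integer, let $c$ be an $n\times n$ matrix with entries in $\{0,\dots,\Lambda\}\cup\{\infty\}$, and let $m>24n\Lambda$ be an integer.
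  Then $c$ is embeddable if and only if it has a root of order $m\cdot\lcm(1,\dots,n)$.
\end{corollary}

\begin{proof}
  The finite entries of $c^\sharp$ are integers.
  If such a root exists, then $c^\sharp=c$ by \cref{p:one-root}.
  The converse is clear.
\end{proof}

\begin{example}[Two states]
  Let $c$ be a real $2\times2$ matrix, with the states numbered so that $c(1,1)\leq c(2,2)$.
  Then
  \[
    c^\sharp(1,2)=c(1,1)+d_c(1,2)\geq c(1,1)+c(2,2)-c(2,1).
  \]
  Hence an embeddable matrix satisfies $c(1,1)+c(2,2)\leq c(1,2)+c(2,1)$.
  This inequality is \eqref{eq:triangle} for two states, so it is also sufficient.
  For $n=2$, our criterion thus reduces to the determinant condition (cf.\ \cite{Jon21} and \cite[Lemma~5.8]{Yak26}).
\end{example}

With three states, no condition that is shared by all squares can be sufficient.

\begin{example}[Finitely many roots do not suffice]\label{e:no-finite-list}
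  Let $N\geq2$ be an integer, let $N\leq M\leq\infty$, and put
  \[
    b\coloneqq\begin{pmatrix}0&0&M\\M&1&0\\M&M&1\end{pmatrix}
    \qquad\text{and}\qquad
    c\coloneqq b^N.
  \]
  The first row of $c$ is zero, and
  \[
    c(2,1)\geq N,\qquad c(2,2)=c(3,3)=N,\qquad c(2,3)=N-1.
  \]
  Taking $w=1$ in \eqref{eq:residuation}, we find that $d_c\geq0$ and $d_c(2,1)\geq N$.
  Thus each of the three terms defining $c^\sharp(2,3)$ is at least $N$, and $c$ is not embeddable.
  For $N=r!$, the matrix $c$ has roots of all orders up to $r$.
\end{example}

\section{The infinite and the non-scattered cases}
\label{sec:sharpness}

It remains to see that the hypotheses on the state space cannot be weakened.
We treat first the infinite scattered spaces, where a root of order $N$ can use $N-1$ states that are invisible at time one.

\begin{proposition}\label{p:infinite-scattered}
  On every infinite scattered compact Hausdorff space there is a real-valued continuous kernel that has real-valued continuous roots of all orders and is not embeddable.
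\end{proposition}

\begin{proof}
  The isolated points of $X$ are dense, so there are infinitely many of them.
  Choose three distinct ones, $g$, $p$ and $q$.
  Let $u(g)\coloneqq0$ and $u(x)\coloneqq1$ for $x\neq g$.
  Put $c(p,q)\coloneqq0$, and $c(x,y)\coloneqq u(x)+u(y)$ for all other pairs.

  Given $N\geq2$, choose distinct isolated points $p=x_0,x_1,\dots,x_N=q$, all different from $g$.
  Call the pairs $(x_{i-1},x_i)$ \emph{special}.
  Let $b$ be $0$ on special pairs, and let $b(x,y)\coloneqq u(x)+u(y)$ otherwise.
  Both $b$ and $c$ are continuous.
  The only walk of length $N$ all of whose steps are special goes from $p$ to $q$, and its weight is $0$.
  In any other walk of length $N$ from $x$ to $y$, the first non-special step starts at a point where $u$ equals $u(x)$, and the last one ends at a point where $u$ equals $u(y)$.
  The weight is therefore at least $u(x)+u(y)$, and $(x,g,\dots,g,y)$ attains this value.
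  Hence $b^N=c$.

  Taking $w=g$ in \eqref{eq:residuation} gives $d_c(x,y)\geq|u(x)-u(y)|$.
  So, for every $z$,
  \[
    d_c(p,z)+c(z,z)+d_c(z,q)\geq2\big(1-u(z)\big)+2u(z)=2.
  \]
  Thus $c^\sharp(p,q)\neq c(p,q)$, and $c$ is not embeddable by \cref{t:criterion}.
\end{proof}

On a non-scattered space, the kernels contain a copy of a solenoid.
Solenoids are a classical obstruction to embedding infinitely divisible probability measures on groups (see \cite{Hey77}), and they play the same role here.

\begin{notation}
  Let $\mathbb{D}\subseteq\mathbb{C}$ be the closed unit disc, and equip $\mathbb{D}^{\N}$ with the metric $\rho(u,v)\coloneqq\sum_{j\geq0}2^{-j}|u_j-v_j|$.
  The \emph{dyadic solenoid}
  \[
    K\coloneqq\{u\in\mathbb{D}^{\N}\mid|u_j|=1\text{ and }u_{j+1}^2=u_j\text{ for all }j\geq0\}
  \]
  is a compact connected Abelian group under coordinatewise multiplication, and its translations preserve $\rho$.
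  It is divisible and not path-connected (see \cite{HM13}).

  Let $X$ be non-scattered.
  Then $X$ maps continuously onto $[0,1]$ (see \cite[Section~8.5]{Sem71}), and $[0,1]$ maps continuously onto $\mathbb{D}^{\N}$ by the Hahn--Mazurkiewicz theorem.
  We fix a continuous surjection $\varphi\colon X\to\mathbb{D}^{\N}$ and a point $o\in X$ such that $\varphi(o)$ is the identity $1$ of $K$.
  For $a\in K$, we put
  \[
    k_a(x,y)\coloneqq\min_{u\in K}\big(\rho(\varphi(x),u)+\rho(au,\varphi(y))\big).
  \]
  This is a non-negative continuous function of $(a,x,y)$.
  It vanishes precisely when $\varphi(x)\in K$ and $\varphi(y)=a\varphi(x)$.
\end{notation}

\begin{lemma}\label{l:solenoid}
  Let $a,b\in K$.
  \begin{enumerate}
    \item\label{i:hom} We have $k_ak_b=k_{ab}$.
    \item\label{i:path} If $k_a$ is embeddable, then there is a path in $K$ from $1$ to $a$.
  \end{enumerate}
\end{lemma}

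\begin{proof}
  Since $\varphi$ is surjective, the minimum of $\rho(au,\varphi(z))+\rho(\varphi(z),v)$ over $z\in X$ is $\rho(au,v)=\rho(abu,bv)$.
  Hence
  \[
    (k_ak_b)(x,y)=\min_{u,v\in K}\big(\rho(\varphi(x),u)+\rho(abu,bv)+\rho(bv,\varphi(y))\big).
  \]
  For fixed $u$, the minimum is attained at $v=au$.
  This proves \eqref{i:hom}.

  For \eqref{i:path}, let $(c_t)_{t>0}$ be a Bellman semigroup with $c_1=k_a$.
  Put $e\coloneqq k_1$ and $h\coloneqq k_{a^{-3}}$, so that $c_3h=hc_3=e$.
  Let $t\in[1,2]$.
  From $c_t=k_ac_{t-1}=c_{t-1}k_a$ we get $ec_t=c_t=c_te$, and therefore
  \[
    hc_t=hc_tc_3h=hc_3c_th=c_th.
  \]
  Thus $q_t\coloneqq c_{3-t}h$ satisfies $c_tq_t=q_tc_t=e$.
  The set
  \[
    \Gamma\coloneqq\{(t,z)\in[1,2]\times X\mid c_t(o,z)+q_t(z,o)\leq0\}
  \]
  is closed, by lower semicontinuity.
  It projects onto $[1,2]$, because $(c_tq_t)(o,o)=e(o,o)=0$.
  If $(t,z)$ and $(t,z')$ belong to $\Gamma$, then $q_tc_t=e$ gives
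  \[
    e(z,z')+e(z',z)\leq q_t(z,o)+c_t(o,z')+q_t(z',o)+c_t(o,z)\leq0,
  \]
  and so $\varphi(z)=\varphi(z')\in K$.
  Hence the compact set $\{(t,\varphi(z))\mid(t,z)\in\Gamma\}$ is the graph of a function $\sigma\colon[1,2]\to K$, which is necessarily continuous.

  For $j\in\{1,2\}$ we have $c_j=k_{a^j}$ and $q_j=k_{a^{-j}}$, so $(j,z)\in\Gamma$ whenever $\varphi(z)=a^j$.
  Therefore $\sigma(1)=a$ and $\sigma(2)=a^2$, and $a^{-1}\sigma$ is the required path.
\end{proof}

We deduce that \cref{t:structure,t:criterion} characterise the scattered spaces.

\begin{theorem}\label{t:scattered-sharp}
  For a non-empty compact Hausdorff space $X$, the following are equivalent.
  \begin{tfae}
    \item\label{i:sc} The space $X$ is scattered.
    \item\label{i:all-turnpike} Every Bellman semigroup on $X$ is a turnpike family.
    \item\label{i:all-sharp} Every embeddable real-valued continuous kernel $c$ on $X$ satisfies $c^\sharp=c$.
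  \end{tfae}
\end{theorem}

\begin{proof}
  By \cref{t:structure}, \ref{i:sc} implies \ref{i:all-turnpike}, and by \cref{p:recognition}, \ref{i:all-turnpike} implies \ref{i:all-sharp}.

  Suppose that $X$ is not scattered.
  Define a continuous homomorphism $a\colon\R\to K$ by $a(t)_j\coloneqq\exp(2\pi i\,t\,2^{-j})$.
  By \cref{l:solenoid}\eqref{i:hom}, $(k_{a(t)})_{t>0}$ is a Bellman semigroup, so $c\coloneqq k_{a(1)}$ is embeddable.
  If $c^\sharp=c$, then $c^N=c^\sharp_N$ by \cref{l:semigroup-law}.
  As $\lambda_c\geq0$, the sequence $c^N(o,o)$ is then non-decreasing.
  However, $c(o,o)>0$ because $a(1)\neq1$, whereas
  \[
    c^{2^r}(o,o)\leq\rho\big(a(2^r),1\big)\longrightarrow0\qquad(r\to\infty).
  \]
  Hence \ref{i:all-sharp} fails.
\end{proof}

Likewise, the analogue of Kingman's theorem characterises the finite spaces.

\begin{theorem}\label{t:finite-sharp}
  Every infinitely divisible kernel on a non-empty compact Hausdorff space $X$ is embeddable if and only if $X$ is finite.
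  If $X$ is infinite, there is a counterexample which is real-valued and continuous and has roots of all orders with the same properties.
\end{theorem}

\begin{proof}
  Finite spaces are covered by \cref{t:main}, and infinite scattered spaces by \cref{p:infinite-scattered}.
  If $X$ is not scattered, choose $a\in K$ outside the path component of $1$.
  Since $K$ is divisible, \cref{l:solenoid} shows that $k_a$ has roots of the form $k_b$ of all orders and is not embeddable.
\end{proof}

On a non-scattered space, embeddability of real-valued continuous kernels is thus strictly weaker than the identity $c^\sharp=c$ and strictly stronger than infinite divisibility.
We do not know the answer to the following.

\begin{question}
  Which real-valued continuous kernels on $[0,1]$ are embeddable?
  Do they form a Borel subset of $C([0,1]^2)$?
\end{question}

\end{document}
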